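\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Reducible current algebra functionals and the thermodynamic limits of the free boson gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermodynamic limits of the three-dimensional free boson gas are classified, at zero and nonzero temperature, for containers of any shape, any nonnegative self-adjoint boundary condition and any distribution of the particle number. Each limit is a unique mixture of uncondensed thermal states and of states with a harmonic condensate wave function. For the usual boundary conditions the limits correspond one to one to the probability distributions of the density. At zero temperature they are exactly the compound Poisson functionals of current algebra.

The classification follows from a finite-volume trace-norm estimate, uniform over all containers and ensembles. Its error is of order $1/R$ at distance $R$ from the walls, and this order is optimal for the approximation by homogeneous states. Superpositions of grand canonical gases had been proposed as a source of all reducible functionals. They are shown to give only the density distributions that are completely monotone above the critical density, which excludes the fractional boson gas.
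\end{abstract}

\section{Introduction}

An infinite quantum system is not specified by its commutation relations alone. A representation must also be chosen, and in statistical mechanics the choice is made by a limit of finite systems. The outcome may depend on the shape of the container, on its walls and on the fluctuations of the particle number. It is therefore natural to ask which representations can be reached when all these ingredients are left free.

For the nonrelativistic algebra of densities and currents, Goldin, Grodnik, Powers and Sharp \cite{GGPS} found that the free boson gas at zero temperature admits the functionals
\begin{equation}
L(f)=\int_{0}^{\infty}\exp\left(\rho\int\left(e^{if(x)}-1\right)d^{3}x\right)d\xi(\rho), \label{red}
\end{equation}
which are reducible unless the probability measure $\xi$ is a point mass. Girard \cite{Girard} obtained an exponential $\xi$ as the zero-temperature limit of the grand canonical gas. Vilela Mendes \cite{VM} then stated that every functional (\ref{red}) is a zero-temperature limit of superposed grand canonical gases. As an alternative interpretation he suggested limits of more general ensembles with density fluctuations.

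At nonzero temperature the homogeneous states are those of Araki and Woods \cite{AW}. They were derived from the canonical and grand canonical ensembles by Cannon \cite{Cannon} and by Lewis and Pul\'{e} \cite{LP}. Tamura and Ito \cite{TI} obtained the canonical density functional in periodic cubes, and Eisenbaum \cite{Eis} identified it with a Cox process. The influence of the shape on the condensation was studied in \cite{BLP} and, for the canonical ensemble in anisotropic boxes, in \cite{PZ}. Recent work proves local trace-norm convergence for the canonical gas on a periodic lattice, starting from an exact mixture representation \cite{Xun}, and a random field approximation for the grand canonical mean-field gas on a torus \cite{DNR}. Closest to the present question, De Wilde and Seiringer \cite{DS} constructed boundary conditions for which the grand canonical gas condenses into arbitrary harmonic functions. These works compute limits for given families of containers and ensembles. They do not determine the set of all limits.

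In this paper that set is described, in three dimensions and for nonnegative one-particle Hamiltonians. The main step is a finite-volume estimate with an absolute constant (Theorem 1), a quantum analogue of the finite de Finetti theorems of Diaconis and Freedman \cite{DF}. It needs no spectral gap and no regularity of the walls, and it holds below, at and above the critical density. It gives the classification of the limits (Theorem 2), which proves the alternative interpretation of \cite{VM} and extends it to all temperatures and to the currents. It also gives a converse to \cite{DS}, and it shows that the superposition statement of \cite{VM} must be restricted (Theorem 3). Some facts on occupation numbers and on the one-particle spectrum are collected in the Appendix.

\section{Boson gas in an arbitrary container}

\subsection{Local currents, random fields and infinite-volume functionals}

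Let $B_{r}\subset\mathbb{R}^{3}$ be the open ball of radius $r$ centered at the origin, and let $\hbar^{2}/2m=1$. A \textit{container of radius} $R$ is a self-adjoint operator $h\geq0$ in $L^{2}(\Omega)$, $\Omega\supset B_{R}$, such that
\begin{equation*}
hf=-\Delta f\quad\text{for }f\in C_{c}^{\infty}(B_{R}),\qquad \Tr e^{-\beta h}<\infty .
\end{equation*}
Its eigenvalues are $\lambda_{0}\leq\lambda_{1}\leq\cdots$, with orthonormal eigenfunctions $\varphi_{k}$. By the min-max principle $\lambda_{0}\leq\pi^{2}/R^{2}$. The container is called \textit{ordinary} if $e^{-th}$ preserves positivity for all $t>0$. This covers Dirichlet, Neumann, repulsive Robin and periodic conditions, as well as confining potentials that are nonnegative and vanish in $B_{R}$.

Let $\omega_{N}$ be the canonical Gibbs state of $N$ free bosons with one-particle Hamiltonian $h$. At $\beta=\infty$ it is defined as the limit $\beta\rightarrow\infty$. An \textit{ensemble} is any convex combination $\omega=\sum_{N}w_{N}\omega_{N}$. Superpositions of grand canonical states are particular ensembles.

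Denote by $\chi$ the indicator of $B_{a}$ and by $N_{a}$ the number of particles in $B_{a}$. Let $\mathcal{A}_{a}$ be the algebra of bounded operators in the Fock space over $L^{2}(B_{a})$ that commute with $N_{a}$. It contains the exponentiated currents $U(f)=e^{i\varrho(f)}$ and $V(\phi^{\mathbf{g}}_{t})=e^{it\mathbf{J}(\mathbf{g})}$ for $f$ and $\mathbf{g}$ supported in $B_{a}$. States are compared in the local trace norm
\begin{equation*}
\Vert\omega-\omega'\Vert_{a}=\sup\left\{|\omega(A)-\omega'(A)|:A\in\mathcal{A}_{a},\ \Vert A\Vert\leq1\right\},
\end{equation*}
and \textit{local convergence} means convergence in each of these norms. For a function, $\Vert\psi\Vert_{a}$ is the norm in $L^{2}(B_{a})$. The letters $C,c$ denote positive constants, which in the proof of Theorem 1 are absolute.

Let $|\psi\rangle$ be the normalized coherent vector of $\chi\psi$, and put $F_{A}(\psi)=\langle\psi|A|\psi\rangle$. A random field $\psi$ defines a state by the Glauber--Sudarshan formula
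\begin{equation*}
\omega[\psi](A)=\E F_{A}(\psi).
\end{equation*}
Let $g_{\gamma}$ be the centered circular complex Gaussian field with covariance $\gamma$, and let $b_{\mu}(\lambda)=(e^{\beta(\lambda-\mu)}-1)^{-1}$. The grand canonical state with chemical potential $\mu<\lambda_{0}$ is $\omega[g_{b_{\mu}(h)}]$.

For $\Vert A\Vert\leq1$ the real derivatives of $F_{A}$ satisfy
\begin{equation}
|D^{j}F_{A}(\psi)[u_{1},\ldots,u_{j}]|\leq C\Vert u_{1}\Vert_{a}\cdots\Vert u_{j}\Vert_{a},\qquad j\leq4. \label{der}
\end{equation}
Indeed, at $\psi=0$ this follows, for any contraction $A$, from the power series of the coherent vector. Conjugating $A$ by a Weyl operator moves any other point to $0$. Two consequences will be used repeatedly:
\begin{eqnarray}
\Vert\omega[\psi]-\omega[\psi']\Vert_{a}&\leq&C\,\E\Vert\psi-\psi'\Vert_{a}, \label{lip}\\
\Vert\omega[\psi+g_{\gamma}]-\omega[\psi+g_{\gamma'}]\Vert_{a}&\leq&C\Vert\chi(\gamma-\gamma')\chi\Vert_{\mathrm{tr}}, \label{cov}
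\end{eqnarray}
where the Gaussian fields are independent of $\psi$. To obtain (\ref{cov}), let $d_{\pm}$ be the positive and negative parts of $\chi(\gamma-\gamma')\chi$, so that $\chi\gamma\chi+d_{-}=\chi\gamma'\chi+d_{+}$. By Taylor's formula, adding an independent centered field of covariance $d_{\pm}$ changes $\E F_{A}$ by at most $C\Tr d_{\pm}$.

Call a pair $(z,u)$ \textit{admissible} if $0\leq z\leq1$, the function $u:\mathbb{R}^{3}\rightarrow\mathbb{C}$ is harmonic, and $(1-z)u=0$. Harmonic functions carry the topology of locally uniform convergence. The corresponding infinite-volume equilibrium state (compare \cite{AW,DS}) is
\begin{equation*}
\sigma_{\beta,z,u}=\omega[g_{\gamma_{\beta,z}}+u],\qquad\gamma_{\beta,z}=\frac{ze^{\beta\Delta}}{1-ze^{\beta\Delta}}.
\end{equation*}
It does not depend on the phase of $u$. At $\beta=\infty$ the covariance vanishes, and one sets $z=1$. If $U(f)V(\phi)$ acts on one particle as $1+K$, a Gaussian integration gives the current algebra functional
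\begin{equation}
\sigma_{\beta,z,u}\left(U(f)V(\phi)\right)=\frac{\exp\left\langle u,(1-K\gamma_{\beta,z})^{-1}Ku\right\rangle}{\det(1-K\gamma_{\beta,z})}, \label{func}
\end{equation}
with $u$ and $\gamma_{\beta,z}$ restricted to a ball containing the supports.

The states with constant $u$ are labelled by their density $\rho\geq0$ and will be written $\sigma_{\beta,\rho}$. Up to $\rho_{c}=\zeta(3/2)(4\pi\beta)^{-3/2}$ one has $u=0$. Above it, $z=1$ and $|u|^{2}=\rho-\rho_{c}$. At $\beta=\infty$ the mixture $\int\sigma_{\beta,\rho}\,d\xi(\rho)$ has the density functional (\ref{red}).

Far from the walls, these states account for every ensemble:

\medskip
\textit{\# \textbf{Theorem 1.} There is an absolute constant $C$ with the following property. Let $\omega$ be any ensemble, at any $\beta\in(0,\infty]$, in any container of radius $R$. Let $a\leq R/2$ and}
\begin{equation*}
\bar{n}=\omega(N_{a}),\qquad\varepsilon=\frac{a}{R}\left(1+\frac{a}{\sqrt{\beta}}\right)^{5}.
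\end{equation*}

\textit{(a) There is a probability measure $\nu$ on the admissible pairs such that}
\begin{equation*}
\left\Vert\omega-\int\sigma_{\beta,z,u}\,d\nu(z,u)\right\Vert_{a}\leq C\left(\varepsilon+\frac{a^{2}}{R^{2}}\sqrt{\bar{n}}\right).
\end{equation*}

\textit{(b) If the container is ordinary, there is a probability measure $\xi$ on $[0,\infty)$ such that}
\begin{equation*}
\left\Vert\omega-\int\sigma_{\beta,\rho}\,d\xi(\rho)\right\Vert_{a}\leq C\left(\varepsilon+\frac{a}{R}\sqrt{\bar{n}}\right).
\end{equation*}

The proof occupies the next three subsections. By concavity of the square root it suffices to treat $\omega=\omega_{N}$. The case $\beta=\infty$ follows from that of large finite $\beta$, because $\Vert\sigma_{\beta,z,u}-\sigma_{\infty,1,u}\Vert_{a}\leq Ca^{3}\beta^{-3/2}$ by (\ref{cov}). Lengths are measured in units of $R$, so that $R=1$ and $a\leq1/2$. By (\ref{frac}) of the Appendix $\bar{n}\leq Ca^{3}N$. Hence for $N\leq1$ the state is within $Ca^{3}$ of the vacuum $\sigma_{\beta,0,0}$, and one may assume $N\geq2$.

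\subsection{The canonical ensemble as a random field}

Let $q_{k}=e^{-\beta\lambda_{k}}$ and $p_{k}=\Vert\varphi_{k}\Vert_{a}^{2}$. The occupation numbers $n=(n_{k})$ have the law
\begin{equation*}
P_{N}(n)=Z_{N}^{-1}\prod_{k}q_{k}^{n_{k}},\qquad\sum_{k}n_{k}=N.
\end{equation*}
Their means are denoted by $\bar{n}_{k}$, so that $\bar{n}=\sum_{k}\bar{n}_{k}p_{k}$. Define a chemical potential $\mu$ and numbers $y_{k},\gamma_{k}$ by
\begin{equation*}
e^{\beta\mu}=\frac{Z_{N-1}}{Z_{N}},\qquad y_{k}=e^{\beta\mu}q_{k},\qquad\gamma_{k}=\frac{y_{k}}{1-y_{k}}=b_{\mu}(\lambda_{k}).
\end{equation*}
With $e_{k}$ the configuration of one particle in the mode $k$, this choice gives the exact identity
\begin{equation}
P_{N}(n+e_{k})=y_{k}P_{N-1}(n). \label{shift}
\end{equation}
In particular $y_{k}=P_{N}(n_{k}\geq1)<1$, so that $\mu<\lambda_{0}\leq\pi^{2}$. By (\ref{mean}) of the Appendix, $y_{k}\leq\bar{n}_{k}\leq\gamma_{k}$.

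Draw $n$ from $P_{N}$ and put $\psi=\sum_{k}\psi_{k}\varphi_{k}$. Given $n$, the $\psi_{k}$ are independent, with densities
\begin{equation}
\pi_{k,n_{k}}(w)=\frac{|w|^{2n_{k}}e^{-|w|^{2}/y_{k}}}{\pi\,n_{k}!\,y_{k}^{n_{k}+1}},\qquad w\in\mathbb{C}. \label{field}
\end{equation}
Their phases are independent and uniform, and
\begin{equation}
\E|\psi_{k}|^{2}=y_{k}(\bar{n}_{k}+1)\leq2\bar{n}_{k}. \label{psik}
\end{equation}
By the multinomial formula, the law of $\psi$ has the density
\begin{equation}
\frac{\Vert\psi\Vert^{2N}}{N!\,e^{\beta\mu N}Z_{N}} \label{tilt}
\end{equation}
with respect to the Gaussian measure with variances $y_{k}$. Here $\Vert\psi\Vert$ is the norm in $L^{2}(\Omega)$.

Let $v=\psi/\Vert\psi\Vert$. The component of $\psi^{\otimes N}$ along the occupation vector $|n\rangle$ is $(N!/\prod n_{k}!)^{1/2}\prod\psi_{k}^{n_{k}}$. By (\ref{tilt}), $\E|v^{\otimes N}\rangle\langle v^{\otimes N}|$ is therefore diagonal, with entries $P_{N}(n)$. It is exactly the canonical density matrix. This is a form of the known Gaussian formula for symmetric tensors \cite{Harrow}.

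On $\mathcal{A}_{a}$, the state $v^{\otimes N}$ and the coherent state of $\sqrt{N}v$ are mixtures of the same normalized tensor powers of $\chi v$. The weights are binomial with parameters $N$ and $\Vert v\Vert_{a}^{2}$ in the first case, and Poisson with the same mean in the second. The $\ell^{1}$ distance of these two laws is at most $2\Vert v\Vert_{a}^{2}$, for every $N$ \cite{BH}. Since $\E\Vert v\Vert_{a}^{2}=\bar{n}/N$,
\begin{equation*}
\Vert\omega_{N}-\omega[\sqrt{N}v]\Vert_{a}\leq2\bar{n}/N.
\end{equation*}
Now $\sqrt{N}v=\sqrt{\tau}\psi$ with $\tau=N/\Vert\psi\Vert^{2}$. The normalization in (\ref{tilt}) gives all the Gaussian moments of $\Vert\psi\Vert^{2}$. Using also the log-concavity of $Z_{N}$,
\begin{equation*}
\E\tau=1,\qquad\E\tau^{2}=\frac{N}{N-1}\frac{Z_{N-2}Z_{N}}{Z_{N-1}^{2}}\leq\frac{N}{N-1}.
\end{equation*}
From $|\sqrt{\tau}-1|\leq|\tau-1|$, the Cauchy--Schwarz inequality and (\ref{psik}), one gets $\E\Vert\sqrt{N}v-\psi\Vert_{a}\leq(2\bar{n}/(N-1))^{1/2}$. Then (\ref{lip}) and (\ref{frac}) yield
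\begin{equation}
\Vert\omega_{N}-\omega[\psi]\Vert_{a}\leq C\sqrt{\bar{n}/N}\leq Ca^{3/2}. \label{step1}
\end{equation}

\subsection{Thermalization of the high modes}

Define the set $I$ of \textit{high modes} as follows. If $\mu\leq-1$ it contains all the modes. If $\mu>-1$ it is $\{k:\lambda_{k}>20\}$. In both cases
\begin{equation}
\lambda_{k}-\mu\geq(1+\lambda_{k})/3,\qquad k\in I. \label{high}
\end{equation}
Let $Q$ be the projection on the high modes and $\psi_{<}=(1-Q)\psi$. The aim is to replace $Q\psi$ by a Gaussian field independent of $\psi_{<}$. The tool is the generator form of Stein's method \cite{Barbour}, with the birth and death process used in \cite{BP} for negative binomial laws.

Fix $A\in\mathcal{A}_{a}$ with $\Vert A\Vert\leq1$. For any finite configuration $n$, let $\Psi(n)$ be the expectation of $F_{A}(\psi)$ under the densities (\ref{field}), and put $\nabla_{k}\Psi(n)=\Psi(n+e_{k})-\Psi(n)$. On functions of $s=|w|^{2}$ one has $\partial_{w}\partial_{\bar{w}}=\partial_{s}s\partial_{s}$, and direct differentiation gives
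\begin{equation*}
\pi_{k,m+1}-\pi_{k,m}=y_{k}\,\partial_{w}\partial_{\bar{w}}\,\frac{1}{m+1}\sum_{j=0}^{m}\pi_{k,j}.
\end{equation*}
After integration by parts, $\nabla_{k}\Psi$ is thus $y_{k}$ times an average of $\partial_{\psi_{k}}\partial_{\bar{\psi}_{k}}F_{A}$. Applying this once or twice, and using (\ref{der}),
\begin{equation}
|\nabla_{k}\Psi|\leq Cy_{k}p_{k},\qquad|\nabla_{k}\nabla_{l}\Psi|\leq Cy_{k}p_{k}\,y_{l}p_{l}. \label{grad}
\end{equation}
For $k=l$ one also uses that the increments of the Ces\`{a}ro means of a sequence are bounded by the supremum of its increments.

Consider the Markov chain on finite configurations with generator
\begin{equation*}
\mathcal{L}G(n)=\sum_{k\in I}\left\{y_{k}(n_{k}+1)\nabla_{k}G(n)-n_{k}\nabla_{k}G(n-e_{k})\right\}.
\end{equation*}
In a high mode, particles immigrate at rate $y_{k}$, and each one gives birth at rate $y_{k}$ and dies at rate $1$. The low modes are frozen. There is no explosion, since $\sum_{k}y_{k}<\infty$. Put $c_{k}=1-y_{k}$ for $k\in I$ and $c_{k}=0$ otherwise. A particle added to the mode $k$ at time zero starts an independent family in that mode, with mean size $e^{-c_{k}t}$. Adding one or two such families and telescoping (\ref{grad}), one finds for $\Psi_{t}=e^{t\mathcal{L}}\Psi$
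\begin{equation}
|\nabla_{k}\Psi_{t}|\leq Cy_{k}p_{k}e^{-c_{k}t},\qquad|\nabla_{k}\nabla_{l}\Psi_{t}|\leq Cy_{k}p_{k}\,y_{l}p_{l}\,e^{-(c_{k}+c_{l})t}. \label{gradt}
\end{equation}

The product of the geometric laws $(1-y_{k})y_{k}^{n_{k}}$, $k\in I$, is stationary and has a finite mean particle number. By the first bound in (\ref{gradt}), $\Psi_{t}(n)$ tends, as $t\rightarrow\infty$, to the average of $\Psi$ over this law with the low modes held fixed. The geometric average of the densities (\ref{field}) is Gaussian with variance $\gamma_{k}$. Writing $\E_{N}$ for the expectation under $P_{N}$,
\begin{equation*}
\E_{N}\Psi_{0}=\omega[\psi](A),\qquad\lim_{t\rightarrow\infty}\E_{N}\Psi_{t}=\omega[\psi_{<}+g_{b_{\mu}(h)Q}](A),
\end{equation*}
with the Gaussian field independent of $\psi_{<}$.

The total jump rate is bounded on the support of $P_{N}$, so $\frac{d}{dt}\E_{N}\Psi_{t}=\E_{N}\mathcal{L}\Psi_{t}$. Applying (\ref{shift}) to the death terms,
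\begin{equation*}
\E_{N}\mathcal{L}\Psi_{t}=\sum_{k\in I}y_{k}\,(\E_{N}-\E_{N-1})\left[(n_{k}+1)\nabla_{k}\Psi_{t}(n)\right].
\end{equation*}
As shown in the Appendix, there are a configuration $n$ with law $P_{N-1}$ and a random mode $\ell$ such that $n+e_{\ell}$ has law $P_{N}$. Therefore
\begin{equation*}
\E_{N}\mathcal{L}\Psi_{t}=\sum_{k\in I}y_{k}\,\E\left[(n_{k}+1)\nabla_{\ell}\nabla_{k}\Psi_{t}(n)+\mathbf{1}_{\{\ell=k\}}\nabla_{k}\Psi_{t}(n+e_{\ell})\right].
\end{equation*}
By (\ref{shift}), $y_{k}\E_{N-1}(n_{k}+1)=\bar{n}_{k}\leq\gamma_{k}$. Inserting (\ref{gradt}) and integrating over $t$,
\begin{equation}
\Vert\omega[\psi]-\omega[\psi_{<}+g_{b_{\mu}(h)Q}]\Vert_{a}\leq C\eta\Big(1+\sum_{k\in I}\gamma_{k}p_{k}\Big), \label{stein}
\end{equation}
where $\eta$ is the supremum of $y_{l}p_{l}/(c_{k}+c_{l})$ over $k\in I$ and all $l$.

It remains to estimate the right-hand side. The spectral bound (\ref{cluster}) gives $p_{l}\leq Ca^{3}(1+\lambda_{l})$. From (\ref{high}) and $(e^{t}-1)^{-1}\leq e^{-t/2}/t$,
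\begin{equation*}
\gamma_{k}\leq\frac{3e^{-\beta(1+\lambda_{k})/6}}{\beta(1+\lambda_{k})},\qquad k\in I.
\end{equation*}
For $l\in I$ the quotient defining $\eta$ is at most $\gamma_{l}p_{l}\leq Ca^{3}/\beta$. For $l\notin I$ it is at most $p_{l}/c_{k}=p_{l}(1+\gamma_{k})\leq Ca^{3}(1+1/\beta)$. Again by (\ref{cluster}),
\begin{equation*}
\sum_{k\in I}\gamma_{k}p_{k}\leq\frac{Ca^{3}}{\beta}\sum_{m\geq0}e^{-\beta(1+m^{2})/6}\leq Ca^{3}\beta^{-3/2}.
\end{equation*}
The right-hand side of (\ref{stein}) is thus at most $C\varepsilon$.

Finally, by (\ref{cov}) and the comparisons (\ref{compA}) and (\ref{compB}), the covariance $b_{\mu}(h)Q$ may be replaced by an infinite-volume one at the cost $Ca^{3}/\beta\leq C\varepsilon$. Together with (\ref{step1}) this gives
\begin{eqnarray}
\Vert\omega_{N}-\sigma_{\beta,e^{\beta\mu},0}\Vert_{a}&\leq&C\varepsilon\qquad\text{if }\mu\leq-1, \notag\\
\Vert\omega_{N}-\omega[\psi_{<}+g_{\gamma_{\beta,1}}]\Vert_{a}&\leq&C\varepsilon\qquad\text{if }\mu>-1. \label{step2}
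\end{eqnarray}
In the first case Theorem 1 is proved.

\subsection{The low modes and the condensate}

Let $\mu>-1$. In $B_{1}$ the eigenfunctions are smooth solutions of $-\Delta\varphi_{k}=\lambda_{k}\varphi_{k}$. The $\psi_{k}$ are orthogonal random variables, so (\ref{psik}) gives $\E\Vert\Delta\psi_{<}\Vert_{a}^{2}\leq800\,\bar{n}$. Let $\psi'\in H_{0}^{1}(B_{a})$ solve $\Delta\psi'=\Delta\psi_{<}$. Then
\begin{equation*}
\Vert\psi'\Vert_{a}\leq(a/\pi)^{2}\Vert\Delta\psi_{<}\Vert_{a},
\end{equation*}
and $\psi_{<}-\psi'$ is harmonic in $B_{a}$. Its expansion in harmonic polynomials converges in $L^{2}(B_{a})$. Truncation at a large fixed degree gives a random harmonic polynomial $u$, depending linearly on $\psi_{<}$, with
\begin{equation*}
\E\Vert\psi_{<}-u\Vert_{a}\leq Ca^{2}\sqrt{\bar{n}}+\varepsilon .
\end{equation*}
By (\ref{lip}) and (\ref{step2}), part (a) holds with $\nu$ the law of $(1,u)$.

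Now let the container be ordinary. For $0\leq f\in L^{2}(\Omega)$, the function $e^{-sh}f$ is a nonnegative solution of the heat equation in $(0,\infty)\times B_{1}$. The interior gradient estimate and the parabolic Harnack inequality \cite{Moser} give, for $s\geq1$ and $|x|\leq1/2$,
\begin{equation*}
|\nabla(e^{-sh}f)(x)|\leq C\sup_{s'\in[s-1/2,s]}\ \sup_{B_{3/4}}e^{-s'h}f\leq C\,(e^{-(s+1)h}f)(x).
\end{equation*}
Splitting a complex $f$ into four nonnegative parts, one obtains for all $f\in L^{2}(\Omega)$
\begin{equation*}
|\nabla(e^{-sh}f)(x)|^{2}\leq C\Vert f\Vert^{2}\sum_{k}e^{-2(s+1)\lambda_{k}}|\varphi_{k}(x)|^{2}.
\end{equation*}
Take the supremum over $\Vert f\Vert=1$ for each component of the gradient, and put $2s=t+2$. Since $\lambda_{k}\geq0$,
\begin{equation*}
\sum_{k}e^{-(t+2)\lambda_{k}}|\nabla\varphi_{k}(x)|^{2}\leq C\sum_{k}e^{-t\lambda_{k}}|\varphi_{k}(x)|^{2},\qquad t>0.
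\end{equation*}
By (\ref{mean}), $\bar{n}_{k}$ is a combination of the exponentials $e^{-j\beta\lambda_{k}}$ with nonnegative coefficients that do not depend on $k$. The last inequality therefore remains true with $\bar{n}_{k}$ in place of $e^{-t\lambda_{k}}$. On the low modes $e^{-2\lambda_{k}}\geq e^{-40}$, so integration over $B_{a}$ gives
\begin{equation*}
\E\Vert\nabla\psi_{<}\Vert_{a}^{2}\leq2\sum_{k\notin I}\bar{n}_{k}\Vert\nabla\varphi_{k}\Vert_{a}^{2}\leq C\bar{n}.
\end{equation*}
Let $u$ now be the mean of $\psi_{<}$ over $B_{a}$. The Poincar\'{e} inequality gives $\E\Vert\psi_{<}-u\Vert_{a}\leq Ca\sqrt{\bar{n}}$. Part (b) follows, with $\xi$ the law of $\rho_{c}+|u|^{2}$. This completes the proof of Theorem 1.

\subsection{Optimality of the estimate}

In part (b), neither the rate $1/R$, at any fixed temperature, nor the factor $\sqrt{\bar{n}}$ can be improved. From here on the original units are restored.

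One auxiliary estimate is needed. Suppose that $\lambda_{1}-\lambda_{0}\geq c/R^{2}$ and $-R^{-2}\leq\mu\leq\lambda_{0}$, and let $\gamma'$ be $b_{\mu}(h)$ with the ground state removed. The excited modes have $b_{\mu}(\lambda_{k})\leq R^{2}/c\beta$. Hence (\ref{cluster}) and (\ref{compB}) give
\begin{equation}
\Vert\chi(\gamma'-\gamma_{\beta,1})\chi\Vert_{\mathrm{tr}}\leq\frac{Ca^{3}}{\beta R}. \label{gap}
\end{equation}

Take $\Omega=(-R,R)^{3}$, with the Dirichlet condition on the face $x_{1}=-R$ and the Neumann condition on the other faces. This container has such a gap, and
\begin{equation*}
\varphi_{0}(x)^{2}=|\Omega|^{-1}\left(1+\sin(\pi x_{1}/2R)\right).
\end{equation*}
Every mixture of the $\sigma_{\beta,\rho}$, on the other hand, is invariant under $x_{1}\rightarrow-x_{1}$.

At $\beta=\infty$, let $N$ be Poisson distributed, with a mean such that $1\leq\bar{n}\leq(R/a)^{2}$. For $f=t\chi\operatorname{sgn}x_{1}$ and $t=\bar{n}^{-1/2}$,
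\begin{equation*}
\log\omega(U(f))=\bar{n}(\cos t-1)+i\,\frac{\bar{n}\sin t}{|B_{a}|}\int_{B_{a}}\left|\sin\frac{\pi x_{1}}{2R}\right|d^{3}x.
\end{equation*}
The real part is at least $-1/2$, and the imaginary part lies between $c\sqrt{\bar{n}}\,a/R$ and $1$. A reflection-invariant state gives $U(f)$ a real value. The distance in (b) is therefore at least $c\sqrt{\bar{n}}\,a/R$, whatever $\xi$ is.

At finite $\beta$, take the grand canonical state $\omega[g_{\gamma}]$ with $b_{\mu}(\lambda_{0})=M|\Omega|$. Let $f_{\pm}$ be the normalized indicators of the half balls $B_{a}\cap\{\pm x_{1}>0\}$. The probability that the mode $f_{\pm}$ is empty is $(1+\langle f_{\pm},\gamma f_{\pm}\rangle)^{-1}$. By (\ref{gap}), the two matrix elements stay bounded as $R\rightarrow\infty$ and differ by at least $(cMa^{4}-Ca^{3}/\beta)/R$. For fixed $a$, $\beta$ and a large fixed $M$, the distance in (b) is at least a constant times $1/R$, while $\bar{n}$ stays bounded.

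\section{Thermodynamic limits and reducible functionals}

\subsection{The limits of arbitrary ensembles}

Consider ensembles $\omega^{(j)}$ in containers of radii $R_{j}\rightarrow\infty$, with $\beta_{j}\rightarrow\beta\in(0,\infty]$. Call the sequence \textit{tight} if, for each $a$, the laws of $N_{a}$ are tight. This only forbids infinitely many particles from accumulating in a bounded region. It holds whenever the density functionals $\omega^{(j)}(U(f))$, $f\in C_{c}^{\infty}$, converge to a functional $L$ with $L(tf)\rightarrow1$ as $t\rightarrow0$. To see this, apply L\'{e}vy's continuity theorem to $\varrho(f)$ with $f\geq\chi$.

\medskip
\textit{\# \textbf{Theorem 2.} (a) Every tight sequence has a subsequence that converges locally to a state $\int\sigma_{\beta,z,u}\,d\nu(z,u)$. The probability measure $\nu$ on the admissible pairs is unique if it is taken invariant under $u\rightarrow e^{i\theta}u$. Every $\sigma_{\beta,z,u}$ occurs as a limit.}

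\textit{(b) The limits obtained with ordinary containers are exactly the states $\int\sigma_{\beta,\rho}\,d\xi(\rho)$, with $\xi$ a probability measure on $[0,\infty)$. All of them occur in periodic cubes. The measure $\xi$ is determined by the density functional alone.}
\medskip

\textit{Convergence.} By (\ref{second}) of the Appendix and the Paley--Zygmund inequality, a canonical state with $\bar{n}\geq1$ gives probability at least $1/12$ to the event $N_{a}\geq\bar{n}/2$. Hence, for $M\geq1$,
\begin{equation*}
\sum_{N:\ \omega_{N}^{(j)}(N_{a})>M}w_{N}^{(j)}\leq12\,\omega^{(j)}(N_{a}\geq M/2).
\end{equation*}
By tightness this is small for large $M$, uniformly in $j$. For the remaining values of $N$ the error in Theorem 1 tends to zero uniformly. A diagonal choice then gives radii $a_{j}\rightarrow\infty$ and probability measures $\nu_{j}$ with
\begin{equation}
\left\Vert\omega^{(j)}-\int\sigma_{\beta_{j},z,u}\,d\nu_{j}\right\Vert_{a_{j}}\rightarrow0. \label{diag}
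\end{equation}

In a state $\omega[\psi]$, the number $N_{a}$ is Poisson with random mean $\Vert\psi\Vert_{a}^{2}$. Tightness of $N_{a}$ therefore implies tightness of $\Vert g+u\Vert_{a}$ in the mixtures (\ref{diag}), where $g$ is the thermal field. Since $\E\Vert g\Vert_{a}^{2}\leq\rho_{c}(\beta_{j})|B_{a}|$, the norm $\Vert u\Vert_{a}$ is tight as well. A set of harmonic functions that is bounded in every $L^{2}(B_{a})$ is relatively compact. By Prokhorov's theorem, a subsequence of the $\nu_{j}$ converges weakly to a measure $\nu$ on the closed set of admissible pairs.

The map $(\beta,z,u)\mapsto\sigma_{\beta,z,u}$ is continuous in each local norm, also at $\beta=\infty$. This follows from (\ref{lip}), (\ref{cov}) and dominated convergence for the Fourier symbols of the covariances. By the Skorokhod representation, the mixtures in (\ref{diag}) converge locally to $\int\sigma_{\beta,z,u}\,d\nu$. For ordinary containers the $\nu_{j}$, and hence $\nu$, may be taken to be carried by constant functions.

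\textit{Uniqueness.} The gauge averages of the local Weyl operators belong to the algebras $\mathcal{A}_{a}$. Up to a fixed nonzero factor, their expectations are the characteristic functional of $\psi=g+u$. The state therefore determines the law of $\psi$. At $\beta=\infty$ this is the law of $u$.

At finite $\beta$ and given $z$, the field $\Delta\psi=\Delta g$ is stationary and Gaussian with a spectral density, hence ergodic. The spatial average of $|\Delta\psi|^{2}$ is thus almost surely a strictly increasing function of $z$, and the joint law of $(z,\psi)$ is determined. On $\{z=1\}$, division by the nonvanishing characteristic functional of $g$ gives the law of $u$.

For (b), put $f_{s}(x)=s^{-3}f(x/s)$. In the state $\sigma_{\beta,\rho}$, the variable $\varrho(f_{s})$ has mean $\rho\int f$ and variance
\begin{equation*}
\rho s^{-3}\int f^{2}+\iint f(x)f(x')\left(\gamma^{2}+2|u|^{2}\gamma\right)\left(s(x-x')\right)d^{3}x\,d^{3}x'.
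\end{equation*}
Here $\gamma(\cdot)$ is the kernel of $\gamma_{\beta,z}$, which is bounded and vanishes at infinity. The variance tends to zero as $s\rightarrow\infty$. Therefore $L(f_{s})\rightarrow\int e^{i\rho\int f}d\xi(\rho)$, and this determines $\xi$.

\textit{Realization.} For $z<1$, the grand canonical states of fugacity $z$ converge to $\sigma_{\beta,z,0}$ in any sequence of containers, by (\ref{cov}) and (\ref{compA}).

For a harmonic $u\neq0$ one uses a zero-energy variant of the construction in \cite{DS}. Take $\Omega=B_{R}$, and let $h$ be the operator of the closed form
\begin{equation*}
f+\alpha u\mapsto\Vert\nabla f\Vert^{2},\qquad f\in H_{0}^{1}(B_{R}),\quad\alpha\in\mathbb{C}.
\end{equation*}
Because $u$ is harmonic, $h$ acts as $-\Delta$ on $C_{c}^{\infty}(B_{R})$. Moreover $hu=0$, and min-max comparison with the Dirichlet Laplacian gives $\lambda_{k}\geq ck^{2/3}/R^{2}$ for $k\geq1$. When $u$ is constant, the periodic cube of side $2R$ has the same properties and is used instead. Since $|u|^{2}$ is subharmonic, $\mathcal{V}=\int_{\Omega}|u|^{2}\geq c_{u}R^{3}$ for $R\geq1$.

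Let $\beta<\infty$. Let $n_{k}'$, $k\geq1$, be independent geometric variables with ratios $q_{k}$, and put $S=\sum_{k}n_{k}'$. Then $P_{N}$ is the law of $(N-S,n_{1}',n_{2}',\ldots)$ conditioned on $S\leq N$, and $Z_{N}$ is proportional to $\mathbb{P}(S\leq N)$. Also
\begin{equation*}
\operatorname{Var}S\leq\sum_{k\geq1}(\beta\lambda_{k})^{-2}\leq CR^{4}/\beta^{2}=o(\mathcal{V}^{2}).
\end{equation*}
Choose $N=\lceil\E S+\mathcal{V}\rceil$. Then $\mathbb{P}(S<N)\rightarrow1$, so that $e^{\beta\mu}\rightarrow1$, and $n_{0}/\mathcal{V}\rightarrow1$ in probability. Outside an event of vanishing probability, the field (\ref{field}) can thus be realized as
\begin{equation*}
\psi=e^{\beta\mu/2}\left(g_{\gamma'}+Xe^{i\theta}u\right).
\end{equation*}
Here $\gamma'$ is $b_{0}(h)$ with the ground state removed, $\theta$ is an independent uniform phase, and $X\rightarrow1$ in probability. The functions $F_{A}$ are uniformly bounded and Lipschitz, so (\ref{step1}), (\ref{cov}) and (\ref{gap}) give $\omega_{N}\rightarrow\sigma_{\beta,1,u}$. At $\beta=\infty$ take $N=\lceil\mathcal{V}\rceil$. The state is then $\varphi_{0}^{\otimes N}$, and the comparison of the binomial and Poisson laws gives the same conclusion.

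For a fixed sequence of containers, the set of limits is convex and, by a diagonal argument, closed under local convergence. For periodic cubes it contains every $\sigma_{\beta,\rho}$ with $\rho\neq\rho_{c}$. The finitely supported measures that avoid $\rho_{c}$ are weakly dense, so it contains every $\int\sigma_{\beta,\rho}\,d\xi$. This completes the proof.

\medskip

Thus in ordinary containers, convergence of the density functionals of a tight sequence already forces convergence of all the current functionals. The limit is the $\xi$-average of (\ref{func}).

The measure $\xi$ is the distribution of the density seen by a local observer, and it need not be that of $N/|\Omega|$. For example, put exactly $N$ particles at $\beta=\infty$ in two disjoint Neumann cubes of equal volume, one of them centered at the origin. The number of particles in that cube is uniform on $\{0,\ldots,N\}$. If $N/|\Omega|\rightarrow\rho$, then $\xi$ is uniform on $[0,2\rho]$. A reducible functional may therefore arise with no fluctuation of the total number, and the mixture in Theorem 1 is needed even for canonical states.

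\subsection{Grand canonical superpositions and the fractional boson gas}

The smaller class of ensembles considered in \cite{VM} can now be treated as well. Recall that a smooth function $\Gamma$ on a half line is completely monotone if $(-1)^{m}\Gamma^{(m)}\geq0$ for all $m\geq0$.

\medskip
\textit{\# \textbf{Theorem 3.} The state $\int\sigma_{\beta,\rho}\,d\xi(\rho)$ is a local limit of convex superpositions of grand canonical states, in ordinary containers with $R_{j}\rightarrow\infty$ and $\beta_{j}\rightarrow\beta\in(0,\infty]$, if and only if the restriction of $\xi$ to $(\rho_{c},\infty)$ has a completely monotone density (possibly zero).}
\medskip

A grand canonical state is already of the form $\omega[g_{b_{\mu}(h)}]$. For it, (\ref{step2}) follows directly from (\ref{cov}), (\ref{compA}) and (\ref{compB}), with a Gaussian $\psi_{<}$. The relations (\ref{mean}) and (\ref{second}) also hold. Section 2.4 and the convergence proof of Theorem 2 therefore apply, with the chemical potential in place of $N$.

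The constant $u$ is linear in $\psi_{<}$, hence circular Gaussian. Under $\nu_{j}$ one thus has $|u|^{2}=MY$, with $Y$ a standard exponential variable independent of $(z,M)$. Tightness of $u$ implies tightness of $M$, so the limit has the same form. On $(\rho_{c},\infty)$ the measure $\xi$ then has the completely monotone density
\begin{equation}
\E\left[\mathbf{1}_{\{M>0\}}M^{-1}e^{-(\rho-\rho_{c})/M}\right]. \label{cm}
\end{equation}

Conversely, by Bernstein's theorem every completely monotone density of mass at most one has the form (\ref{cm}). In periodic cubes, the choice $b_{\mu}(0)=M|\Omega|$ produces a single exponential, by (\ref{gap}). A fixed fugacity $z<1$ produces a point mass below $\rho_{c}$. Convexity and closure complete the proof.

\medskip

The same argument applies to a tight sequence of single grand canonical states with arbitrary walls. There the harmonic polynomial $u$ of Section 2.4 is Gaussian, and weak limits preserve this property. Each limit thus has a fixed $z$ and a centered circular Gaussian harmonic field $u$. Consequently, in three dimensions, the states constructed by De Wilde and Seiringer \cite{DS} are all the condensed grand canonical limits.

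At zero temperature, Theorem 3 shows that the superposition statement of \cite{VM} does not hold for all $\xi$. The argument given there inverts a Laplace transform, but the inverse need not exist as a positive measure. The fractional boson gas of \cite{VM} is itself a counterexample. Its functional, at unit intensity, is $E_{\alpha}(w)$, where $E_{\alpha}$ is the Mittag-Leffler function, $0<\alpha\leq1$ and $w=\int(e^{if}-1)\,d^{3}x$. The moments of the corresponding $\xi$ are $m_{k}=k!/\Gamma(1+k\alpha)$. Strict log-convexity of Euler's function gives $m_{2}<2m_{1}^{2}$, whereas every mixture of exponential laws and of $\delta_{0}$ has $m_{2}\geq2m_{1}^{2}$.

Negative weights do not help. A superposition of Girard's functionals with a finite signed measure $\upsilon$ would require
\begin{equation*}
E_{\alpha}(w)=\int_{0}^{\infty}\frac{d\upsilon(\bar{\rho})}{1-\bar{\rho}w}
\end{equation*}
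for all $w<0$, and hence on $\mathbb{C}\setminus[0,\infty)$. On a ray with $0<\arg w<\alpha\pi/2$ the right-hand side is bounded, while $E_{\alpha}(w)\sim\alpha^{-1}\exp(w^{1/\alpha})$ is not. By Theorem 2 the fractional gas is nevertheless a limit of free boson ensembles, and so is its extension $\int\sigma_{\beta,\rho}\,d\xi$ to any temperature.

\section{Conclusions}

1 - At distance $R$ from the walls, any free boson ensemble with bounded local density is within $O(1/R)$ of a mixture of infinite-volume equilibrium states. The constant does not depend on the container or on the particle number distribution.

2 - With the usual boundary conditions, the thermodynamic limit retains from the container and the ensemble only a probability distribution of the density, and any distribution may occur. This is the meaning of the reducible functionals, at every temperature. General nonnegative boundary conditions add only the possibility of nonconstant harmonic condensates.

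3 - Grand canonical superpositions give a proper subclass of the reducible functionals, characterized by complete monotonicity. The others, among them the fractional boson gas, require different ensembles.

4 - The results concern the ideal gas in three dimensions with $h\geq0$. Interactions are not covered, nor are attractive walls, for which the condensate may concentrate at the boundary \cite{VVZ}.

\section*{Appendix: Occupation numbers and local spectral estimates}

\subsection*{The canonical occupation numbers}

The facts in this subsection are essentially known. The correlation inequalities may be found in \cite{Suto}, and the coupling is a form of Efron's monotonicity theorem \cite{Efron}. Short proofs are included.

The sequence $Z_{N}$ is a limit of convolutions of geometric sequences, hence log-concave. Put $r_{j}=Z_{N-j}/Z_{N}$, with $r_{j}=0$ for $j>N$. Then $r_{1}=e^{\beta\mu}$ and $r_{i+j}\leq r_{i}r_{j}$. Removing particles from a configuration gives, for $k\neq l$,
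\begin{equation*}
P_{N}(n_{k}\geq i,\ n_{l}\geq j)=r_{i+j}q_{k}^{i}q_{l}^{j}.
\end{equation*}
In particular
\begin{equation}
\bar{n}_{k}=\sum_{j\geq1}r_{j}e^{-j\beta\lambda_{k}},\qquad y_{k}\leq\bar{n}_{k}\leq\gamma_{k}. \label{mean}
\end{equation}
Likewise $\E n_{k}n_{l}=\sum_{i,j\geq1}r_{i+j}q_{k}^{i}q_{l}^{j}\leq\bar{n}_{k}\bar{n}_{l}$, and $\E n_{k}(n_{k}-1)=2\sum_{i,j\geq1}r_{i+j}q_{k}^{i+j}\leq2\bar{n}_{k}^{2}$. In the vector $|n\rangle$, the expectation of $N_{a}(N_{a}-1)$ is
\begin{equation*}
\sum_{k\neq l}n_{k}n_{l}\left(p_{k}p_{l}+|\langle\varphi_{k},\chi\varphi_{l}\rangle|^{2}\right)+\sum_{k}n_{k}(n_{k}-1)p_{k}^{2}.
\end{equation*}
Since $|\langle\varphi_{k},\chi\varphi_{l}\rangle|^{2}\leq p_{k}p_{l}$,
\begin{equation}
\omega_{N}\left(N_{a}(N_{a}-1)\right)\leq2\bar{n}^{2}. \label{second}
\end{equation}
All of this also holds for a grand canonical state, with $r_{j}=e^{j\beta\mu}$.

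To couple $P_{N-1}$ and $P_{N}$, let $X$ and $X'$ be the respective occupations of the mode $0$. Let $Z_{m}'$ be the partition function of the other modes, which is also log-concave. The likelihood ratio of $X'$ to $X$ at the value $i$ is proportional to $Z_{N-i}'/Z_{N-1-i}'$, which is nondecreasing in $i$. Hence $X'$ is stochastically larger than $X$.

The variables $N-X'$ and $N-1-X$ have the same weights $q_{0}^{-m}Z_{m}'$, cut off at $N$ and at $N-1$ respectively. Hence $X'$ is stochastically smaller than $X+1$. The quantile coupling then has $X'-X\in\{0,1\}$.

If the difference is $1$, the other modes have the same conditional law in both systems, and they are taken equal. If it is $0$, their totals differ by one, and the construction is repeated with the next mode. It stops almost surely, because only finitely many modes are occupied. The two configurations differ by one particle, in the mode $\ell$ at which it stops.

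\subsection*{The spectrum seen from inside the container}

Here $R=1$ and $a\leq1/2$. The method is that of finite propagation speed \cite{CGT}. For $f\in C_{c}^{\infty}(B_{a})$ and $|s|\leq1/2$, the free wave $\cos(s\sqrt{-\Delta})f$ stays in $C_{c}^{\infty}(B_{1})$. It therefore solves the wave equation of $h$ and equals $\cos(s\sqrt{h})f$. By Fourier inversion,
\begin{equation}
\chi G(\sqrt{h})\chi=\chi G(\sqrt{-\Delta})\chi \label{wave}
\end{equation}
for every even Schwartz function $G$ whose Fourier transform is supported in $[-1/2,1/2]$.

Fix such a function $G_{0}\geq0$, with $G_{0}\geq1$ on $[-1,1]$. Take the trace of (\ref{wave}) with $G(\kappa)=G_{0}(\kappa-m)+G_{0}(\kappa+m)$. The right-hand side gives $|B_{a}|(2\pi)^{-3}\int G(|\mathbf{k}|)\,d^{3}k$, and so
\begin{equation}
\sum_{m\leq\sqrt{\lambda_{k}}<m+1}p_{k}\leq Ca^{3}(1+m)^{2},\qquad m=0,1,\ldots \label{cluster}
\end{equation}
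As a consequence, for any function $T$ on $[0,\infty)$,
\begin{equation}
\Vert\chi T(h)\chi\Vert_{\mathrm{tr}}\leq\sum_{k}|T(\lambda_{k})|p_{k}\leq Ca^{3}\sup_{\lambda\geq0}(1+\lambda)^{2}|T(\lambda)|. \label{trace}
\end{equation}
The same final bound holds for $-\Delta$ on $\mathbb{R}^{3}$ and measurable $T$.

For $\lambda\geq\lambda_{0}$, the number of eigenvalues up to $\lambda$ is at least $c(1+\lambda)^{3/2}$. This follows by min-max comparison with the Dirichlet Laplacian of a unit cube inside $B_{1}$. By (\ref{cluster}),
\begin{equation*}
\sum_{\lambda_{k}\leq\lambda}p_{k}\leq Ca^{3}\,\#\{k:\lambda_{k}\leq\lambda\}.
\end{equation*}
By (\ref{mean}), $\bar{n}_{k}$ is a decreasing function of $\lambda_{k}$ that tends to zero. It is thus a positive combination of the indicators of the sets $\{\lambda_{k}\leq\lambda\}$, and
\begin{equation}
\bar{n}=\sum_{k}\bar{n}_{k}p_{k}\leq Ca^{3}\sum_{k}\bar{n}_{k}=Ca^{3}N. \label{frac}
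\end{equation}

Next let $\mu\leq-1$ and $D(\kappa)=b_{\mu}(\kappa^{2})$. The first two derivatives of $(e^{t}-1)^{-1}$ are bounded in modulus by $t^{-2}$ and $Ct^{-3}$. Hence $|D''(\kappa)|\leq C\beta^{-1}(1+\kappa^{2})^{-2}$. The function $\widetilde{D}=D\ast G_{0}/\int G_{0}$ satisfies (\ref{wave}). Since $G_{0}$ is even and rapidly decreasing, Taylor's formula gives
\begin{equation*}
|D-\widetilde{D}|(\kappa)\leq C\int s^{2}G_{0}(s)\sup_{|s'|\leq|s|}|D''(\kappa-s')|\,ds\leq\frac{C}{\beta(1+\kappa^{2})^{2}}.
\end{equation*}
Applying (\ref{trace}) to this difference, for both $h$ and $-\Delta$,
\begin{equation}
\Vert\chi\left(b_{\mu}(h)-b_{\mu}(-\Delta)\right)\chi\Vert_{\mathrm{tr}}\leq Ca^{3}/\beta,\qquad\mu\leq-1. \label{compA}
\end{equation}

Finally, let $-1\leq\mu\leq\pi^{2}$, and let $Q$ be the spectral projection of $h$ on $(20,\infty)$. From $\partial_{\mu}b_{\mu}(\lambda)\leq\beta^{-1}(\lambda-\mu)^{-2}$ and $b_{-1}\leq1/\beta$,
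\begin{equation*}
\left|b_{\mu}(\lambda)\mathbf{1}_{\{\lambda>20\}}-b_{-1}(\lambda)\right|\leq\frac{C}{\beta(1+\lambda)^{2}},\qquad0\leq b_{0}(\lambda)-b_{-1}(\lambda)\leq\frac{1}{\beta\lambda(1+\lambda)}.
\end{equation*}
The first difference is controlled by (\ref{trace}). The second, at $\lambda=|\mathbf{k}|^{2}$, has integral at most $C/\beta$ over $\mathbb{R}^{3}$. Using (\ref{compA}) at $\mu=-1$ one concludes that
\begin{equation}
\Vert\chi\left(b_{\mu}(h)Q-\gamma_{\beta,1}\right)\chi\Vert_{\mathrm{tr}}\leq Ca^{3}/\beta,\qquad-1\leq\mu\leq\pi^{2}. \label{compB}
\end{equation}

\end{document}
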